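\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\class}[1]{\ensuremath{\mathbf{#1}}}
\renewcommand{\P}{\class{P}}
\newcommand{\NP}{\class{NP}}
\newcommand{\PH}{\class{PH}}
\newcommand{\ZPP}{\class{ZPP}}
\newcommand{\ONP}{\class{ONP}}
\newcommand{\OM}{\class{OM}}
\newcommand{\OUM}{\class{OUM}}
\newcommand{\OMIN}{\class{OMIN}}
\newcommand{\OGTD}{\class{OGTD}}
\newcommand{\prMA}{\class{prMA}}
\newcommand{\sOprMA}{\class{sOprMA}}
\newcommand{\Ppoly}{\class{P/poly}}
\newcommand{\Gap}{\ensuremath{\mathrm{Gap}}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\YES}{\mathrm{YES}}
\newcommand{\NO}{\mathrm{NO}}
\newcommand{\eps}{\varepsilon}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
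\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Ultimate Karp--Lipton Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karp and Lipton showed that polynomial-size circuits for $\NP$ would collapse the
polynomial hierarchy. Hirsch and Volkovich~\cite{HV26b} recently pushed the collapse
down to a class $\OM$, and even to its unique-advice subclass $\OUM$, and they placed
$\OM$ inside $\OMIN\cap\P^{\sOprMA}\cap\ZPP^{\ONP}$. Their proof builds on Korten's
pseudorandom generator, the Korten--Pitassi reduction from range avoidance to linear
ordering, closure properties of order-based classes, and the collapse to $\P^{\prMA}$
of Chakaravarthy and Roy.

We prove the full theorem directly from the definitions. The pseudorandom generator is
replaced by one observation: a random string on which Arthur accepts a false proof can
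store an extra bit. Range avoidance is solved by a short recursion on linear orders.
Circuits for $\NP$ are found by a greedy algorithm that needs only very rough counting.
The probabilistic tools are union bounds and random linear maps, and the only fact used
without proof is search-to-decision for $\NP$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Karp--Lipton collapses}

By the theorem of Karp and Lipton~\cite{KL80}, $\NP\subseteq\Ppoly$ implies that $\PH$
equals its second level. The second level was later replaced by
$\ZPP^{\NP}$~\cite{BCG96,KW98}, by symmetric alternation and its input-oblivious
version~\cite{Cai07,CR06}, and by $\P^{\prMA}$~\cite{CR11}. Hirsch and
Volkovich~\cite{HV26b} identified three deepest collapse classes, $\OMIN$,
$\P^{\sOprMA}$ and $\ZPP^{\ONP}$, no one of which is known to contain another. They
then found a collapse class $\OM$ below all three.

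A language in $\OM$ is decided in three stages. A \emph{generator} with a restricted
Merlin--Arthur oracle turns $1^n$ into an advice string, a \emph{tester} checks this
string, and a \emph{decoder} uses it to decide all inputs of length~$n$. In the
subclass $\OUM$, just one advice string per length passes the test.

\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{HV26b}.

\begin{mainthm}[{\cite[Theorem~1]{HV26b}; Theorems~\ref{thm:three}
and~\ref{thm:collapse} below}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] $\OUM\subseteq\OM\subseteq\OMIN\cap\P^{\sOprMA}\cap\ZPP^{\ONP}$.
\item[\textup{(2)}] If $\NP\subseteq\Ppoly$, then $\PH=\OM=\OUM$.
\end{enumerate}
\end{mainthm}

The difficulty lies in two statements about generators. First, a linear order can
simulate a generator that has a Merlin--Arthur oracle (Theorem~\ref{thm:omin}).
Second, if $\NP\subseteq\Ppoly$, such a generator can produce advice for any language
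in $\PH$ (Theorem~\ref{thm:ph}).

In~\cite{HV26b}, the first statement is derived from results
of~\cite{Kor21,KP24,HVW26} through the class $\class{L_2^P}$ and its tally languages.
The second is derived from the collapse of~\cite{CR11}, or from a
Goldreich--Wigderson lemma with $(1+\eps)$-approximate counting, through canonical
circuits and a transfer principle. We prove the first statement with three short
lemmas and the second with two. None of the cited results is assumed. Pseudorandom
generators, tail bounds, $\class{L_2^P}$, symmetric alternation, tally encodings and
canonical circuits are not needed.

\subsection{Techniques}

\paragraph{Hiding a bit in a random string (Lemma~\ref{lem:ma}).}
Suppose that Arthur accepts a false proof with random string $z$ and rejects it with
$z\oplus\sigma$. For a bit $b$, the string $z\oplus b\sigma$ then determines both $b$
and $z$: Arthur's verdict reveals $b$, and we undo the shift. One shift works for a
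long list of strings $z$, so the hidden bits pay for writing down the shift and the
proof. Hence any string outside the range of the decoding map contains a list of
random strings that catches every false proof.

\paragraph{An order for every node of a tree (Lemma~\ref{lem:avoid}).}
To find such a string, we attach a linear order to each node of a binary tree. The
order at a node is pulled back from its two children, and the orders at the leaves
diagonalize. Following one path of the tree gives the answer.

\paragraph{Powers in place of precision (Lemma~\ref{lem:cover}).}
We repeatedly need a circuit that solves half of the instances still unsolved. We
weight each candidate by a high power of the number of instances that it solves. A
prefix search may then lose an exponential factor in weight and still find a good
candidate. Sipser's hashing test, which already has perfect completeness, is accurate
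enough for this.

\subsection{Related work}

\paragraph{Linear orders.}
Merging adaptive queries into one order (Lemma~\ref{lem:merge}) is the construction
of~\cite[Lemma~3.1]{HV26b}, where its oblivious version is attributed to~\cite{HVW26}.
The reduction of range avoidance to finding minima (Lemma~\ref{lem:avoid}) is due to
Korten and Pitassi~\cite{KP24}, following~\cite{CHR24,Li24}. Our proof is a recursive
form of the tree argument used in this line of work. The tree and the lengthening step
go back to~\cite{GGM86,PWW88,Jer04,Kor21}.

The simulation of $\prMA$ by linear orders is known from~\cite{KP24,HV26a}. It uses
Korten's generator~\cite{Kor21}, whose analysis combines Yao's next-bit predictor, a
Chernoff bound and an encoding of low-weight strings. We have not seen our replacement
for it elsewhere. It borrows random shifts from Lautemann~\cite{Lau83}, and it recovers
a bit in the spirit of the satisfiability coding lemma~\cite{PPZ99}.

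\paragraph{Finding circuits.}
Lemma~\ref{lem:gap} combines Sipser's coding lemma~\cite{Sip83} with the idea
of~\cite{AKSS95} that Merlin can send a circuit computing his replies; compare
\cite[Lemma~4.2 and Remark~A.1]{HV26b}. Greedy covering by prefix search comes from
Chakaravarthy and Roy~\cite{CR11}, and \cite[Lemma~6.1]{HV26b} is a version of
Lemma~\ref{lem:cover}. Taking powers and summing over witnesses is the device behind
$\class{MA}\subseteq\class{SBP}$~\cite{BGM06}. The sampling argument and the tester in
Section~\ref{sec:ultimate} are those of~\cite{HV26b}. Hirsch~\cite{Hir26} has since
placed further classes inside $\OUM$.

\subsection{Organization}
Section~\ref{sec:prelim} recalls the definitions. Sections~\ref{sec:orders}
and~\ref{sec:circuits}, which are independent, prove the two statements about
generators. Section~\ref{sec:ultimate} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

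\subsection{Conventions}
Witnesses, proofs, random strings and advice have positive polynomial lengths that
depend only on the input length; we append ignored bits when needed. The length of an
encoded pair determines, and is determined by, the lengths of its components. The
empty string is $\eps$. The description of a circuit is at least as long as its number
of inputs, and a malformed description denotes a constant circuit. We use the usual
search-to-decision reduction in the following form.
\begin{itemize}
\item[(F)] If $\NP\subseteq\Ppoly$ and $R(x,w)$ is a polynomial-time predicate, then
there are polynomial-size circuits $S_n$ such that $R(x,S_n(x))=1$ for every
$x\in\bit^n$ that has some $w$ with $R(x,w)=1$.
\end{itemize}

\subsection{Promise problems and oracle access}
A promise problem $\Pi$ consists of disjoint sets $\Pi_\YES$ and $\Pi_\NO$. A language
is \emph{consistent} with $\Pi$ if it contains $\Pi_\YES$ and avoids $\Pi_\NO$. An
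algorithm \emph{with oracle $\Pi$} has to be correct with every consistent language as
its oracle. Oracle algorithms have a polynomial clock, and they store answers so that
no query is repeated.

\subsection{Complexity classes}

\begin{definition}[$\ONP$~\cite{FSW09}]
$L\in\ONP$ if $L$ has an $\NP$ verifier for which, at each length $n$, a single
\emph{oblivious witness} is accepted on all of $L\cap\bit^n$.
\end{definition}

A language is in $\ZPP^{\ONP}$ if a randomized polynomial-time algorithm with an $\ONP$
oracle decides it without error, answering ``?'' with probability at most $1/2$. Two
$\ONP$ oracles can be joined into one, by tagging queries and pairing the oblivious
witnesses.

\begin{definition}[$\prMA$; $\sOprMA$~\cite{HV26b}]\label{def:ma}
$\Pi\in\prMA$ if there is a polynomial-time predicate $V(x,y,r)$, with
$|y|=|r|=s(|x|)$ for a polynomial $s$, such that
\begin{align*}
x\in\Pi_\YES&\ \Rightarrow\ \exists y\ \forall r\ \ V(x,y,r)=1,\\
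x\in\Pi_\NO&\ \Rightarrow\ \forall y\ \ \Pr_r[V(x,y,r)=1]<1/4.
\end{align*}
$\Pi\in\sOprMA$ if there are also proofs $y_n$ such that, for all $x\in\bit^n$, $y$
and $r$,
\begin{equation}\label{eq:dom}
V(x,y,r)=1\ \Rightarrow\ V(x,y_n,r)=1.
\end{equation}
In particular, $V(x,y_n,r)=1$ for all $r$ whenever $x\in\Pi_\YES\cap\bit^n$.
\end{definition}

\begin{definition}[$\OMIN$~\cite{HVW26}]
$L\in\OMIN$ if there are a polynomial $p$, strict linear orders $<_n$ on $\bit^{p(n)}$
decidable in time polynomial in $n$, and $D\in\P$ such that $L(x)=D(x,\mu_{|x|})$ for
all $x$, where $\mu_n$ is the minimum of $<_n$.
\end{definition}

\subsection{Generator--tester--decoder computations}

\begin{definition}[$\OGTD$, $\OM$, $\OUM$~\cite{HV26b}]
A \emph{generator} is a deterministic polynomial-time algorithm with an oracle $\Pi$
that maps $1^n$ to a string of a fixed polynomial length. Its outputs under the
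languages consistent with $\Pi$ are called \emph{legal}. Given a language $L$ and a
\emph{decoder} $D\in\P$, a string $a$ of this length is \emph{good} for $n$ if
$D(x,a)=L(x)$ for all $x\in\bit^n$.
\begin{itemize}
\item $L\in\OGTD[\Pi]$ if, for some generator and decoder, all legal outputs are good.
\item $L\in\OM$ if this holds with $\Pi\in\sOprMA$, and there is a \emph{tester}
$T\in\class{co}\text{-}\ONP$ such that $(1^n,a)\in T$ for every legal output $a$ on
$1^n$, and only for strings $a$ that are good for $n$.
\item $L\in\OUM$ if, in addition, each $n$ has exactly one $a$ with $(1^n,a)\in T$.
\end{itemize}
\end{definition}

Running the generator and then the decoder shows that $\OGTD[\Pi]\subseteq\P^\Pi$.

\section{Linear orders simulate Merlin--Arthur generators}\label{sec:orders}

An \emph{order algorithm} is a deterministic polynomial-time algorithm that may submit
a circuit defining a strict linear order on some $\bit^\ell$ and receive its minimum.
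The time bound must hold, and every submitted circuit must define a strict linear
order, even if earlier answers are replaced by arbitrary strings of the right lengths.
Correctness of the output is required only for the true answers.

An order algorithm can solve $\NP$ search problems. It submits the order in which
solutions precede non-solutions, with ties broken lexicographically, and it checks
whether the answer is a solution. Below we use only these queries and the orders
$\prec_v$ of Lemma~\ref{lem:avoid}. Both kinds are linear orders for all values of
their parameters, so the requirement on wrong answers will hold automatically.

\subsection{One order suffices}

\begin{lemma}\label{lem:merge}
Suppose that an order algorithm outputs $a_n$ on input $1^n$, and that
$L(x)=D(x,a_{|x|})$ for all $x$, where $D\in\P$. Then $L\in\OMIN$.
\end{lemma}

\begin{proof}
By adding dummy queries, and trailing bits that break ties lexicographically, we may
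assume that the algorithm makes exactly $t=t(n)$ queries, each on $\bit^t$. Consider
the tree of all sequences of at most $t$ possible answers. Arrange the children of a
node from left to right by the order that the algorithm submits after receiving the
answers in that node. Let $<_n$ be the left-to-right order of the leaves, which are the
strings of length $t^2$.

To compare two leaves, run the algorithm along their common initial answers and apply
its next query to the first answers that differ. This takes polynomial time. The
leftmost leaf is the sequence of true answers, from which a decoder can recompute
$a_n$ and then run $D$.
\end{proof}

\subsection{Avoiding a range}

\begin{lemma}[cf.~\cite{KP24}]\label{lem:avoid}
Given a circuit $C:\bit^\ell\to\bit^{\ell+1}$ with $\ell\ge1$, an order algorithm can
find a string in $\bit^{\ell+1}$ outside the range of $C$.
\end{lemma}

\begin{proof}
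\emph{Doubling.} Applying $C$ to the first $\ell$ bits of a string lengthens it by one
bit. Doing so $\ell$ times defines a map $F:\bit^\ell\to\bit^{2\ell}$. Given a string
of length $2\ell$, we can try to undo these steps one at a time, by searching for a
$C$-preimage of the first $\ell+1$ bits. If the string is outside the range of $F$,
some search fails, and we have a string outside the range of $C$. It therefore
suffices to produce a list that contains a string outside the range of $F$.

\emph{The orders.} Write $F(u)=(F_0(u),F_1(u))$ with halves of length $\ell$. Extend
this notation to binary strings $v$ by $F_\eps(u)=u$ and $F_{vb}(u)=F_b(F_v(u))$ for
$b\in\bit$. For $|v|\le\ell$, define a strict linear order $\prec_v$ on $\bit^\ell$.
\begin{itemize}
\item If $|v|=\ell$, take the lexicographic order and move $F_v(v)$ to the end.
\item If $|v|<\ell$, order the strings $u$ by their triples $(F_0(u),F_1(u),u)$. Two
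triples are compared at the first component where they differ, using $\prec_{v0}$,
$\prec_{v1}$ or the lexicographic order, respectively.
\end{itemize}
A comparison makes at most one recursive call, so a circuit for $\prec_v$ can be built
in polynomial time. Let $\nu_v$ be the minimum of $\prec_v$. For $|v|<\ell$, the
definition gives
\begin{equation}\label{eq:min}
(\nu_{v0},\nu_{v1})\text{ is in the range of }F\quad\Longrightarrow\quad
F(\nu_v)=(\nu_{v0},\nu_{v1}).
\end{equation}

\emph{The list.} Query $w=\nu_\eps$, and then query the pair $(\nu_{v0},\nu_{v1})$ for
each of the $\ell$ proper prefixes $v$ of $w$. Suppose that all these pairs lie in the
range of $F$. By~\eqref{eq:min} and induction on $|v|$, we get $F_v(w)=\nu_v$ for every
prefix $v$ of $w$. In particular, $F_w(w)=\nu_w$. But $F_w(w)$ is the last element of
$\prec_w$, and $\nu_w$ is the first, a contradiction.
\end{proof}

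\subsection{Hiding bits in Arthur's random strings}

\begin{lemma}\label{lem:ma}
For every $\Pi\in\prMA$, some order algorithm decides a language consistent with $\Pi$.
\end{lemma}

\begin{proof}
Let $V$ be the verifier, fix an input $x$, and put $s=s(|x|)$. For
$z=(r_1,\dots,r_s)\in\bit^{s^2}$, let $A(y,z)=\bigwedge_{j}V(x,y,r_j)$. Put
$m=s^2+s+1$, so that $m\le4^s$. For $y\in\bit^s$ and
$\sigma,u_1,\dots,u_m\in\bit^{s^2}$, define
\[
C(y,\sigma,u_1,\dots,u_m)=(u_1\oplus b_1\sigma,\ \dots,\ u_m\oplus b_m\sigma,\
b_1,\dots,b_m),\qquad b_i=1-A(y,u_i).
\]
This circuit has $s+s^2+ms^2$ inputs and one more output than inputs. Use
Lemma~\ref{lem:avoid} to find a string $(z_1,\dots,z_m,\beta_1,\dots,\beta_m)$ outside
its range. Accept $x$ if and only if some $y$ satisfies $A(y,z_i)=1$ for all $i$; this
is an $\NP$ search.

If $x\in\Pi_\YES$, such a $y$ exists. Suppose that $x\in\Pi_\NO$ and that such a $y$
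exists. For a random $\sigma$, each event $A(y,z_i\oplus\sigma)=1$ has probability less
than $4^{-s}\le1/m$. Hence some $\sigma$ has $A(y,z_i\oplus\sigma)=0$ for all $i$. Set
$u_i=z_i\oplus\beta_i\sigma$. Then $A(y,u_i)=1-\beta_i$, and so
\[
C(y,\sigma,u_1,\dots,u_m)=(z_1,\dots,z_m,\beta_1,\dots,\beta_m),
\]
contrary to the choice of this string.
\end{proof}

\begin{theorem}\label{thm:omin}
$\OGTD[\Pi]\subseteq\OMIN$ for every $\Pi\in\prMA$.
\end{theorem}

\begin{proof}
Answer the generator's queries by Lemma~\ref{lem:ma}. This gives an order algorithm
whose output on $1^n$ is legal, hence good. Apply Lemma~\ref{lem:merge}.
\end{proof}

\section{Finding circuits with rough counting}\label{sec:circuits}

Our generators use one fixed promise problem, $\Gap$. An instance consists of a set
$X\subseteq\bit^m$, given by a circuit, and an integer $k$ with $1\le k\le m+1$. It is
a yes-instance if $|X|>(m+3)2^k$, and a no-instance if $|X|\le2^{k-1}$.

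\subsection{The oracle}

\begin{lemma}\label{lem:gap}
If $\NP\subseteq\Ppoly$, then $\Gap\in\sOprMA$.
\end{lemma}

\begin{proof}
Let $q=(X,k)$, and let the random string $r$ specify $t=m+3$ independent uniform
matrices $H_1,\dots,H_t\in\mathbb F_2^{k\times m}$. Say that $H_j$ \emph{isolates}
$x\in X$ if no other $x'\in X$ has $H_jx'=H_jx$. A \emph{witness} for $(q,r)$ is an
element $x\in X$ together with, for each $j$, an element $x_j\in X\setminus\{x\}$ such
that $H_jx_j=H_jx$. Malformed strings $q$ have no witnesses.

Each matrix isolates at most $2^k$ elements, so a yes-instance has a witness for every
$r$. On a no-instance, $H_j$ fails to isolate a fixed $x\in X$ with probability at most
$|X|2^{-k}\le1/2$. So a witness exists with probability at most $2^m2^{-t}<1/4$.

By (F), there are polynomial-size circuits $S_n$ that find a witness for $(q,r)$
whenever $|q|=n$ and one exists. Merlin's proof is a circuit $S$ of this size, and
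Arthur accepts if $S(q,r)$ is a witness. Any proof is accepted only when a witness
exists, and $S_n$ is accepted whenever one exists. This gives~\eqref{eq:dom}, and the
previous paragraph gives the other two conditions of Definition~\ref{def:ma}.
\end{proof}

\subsection{Greedy covering}

For a circuit $W:\bit^s\times\bit^n\to\bit$, say that the \emph{row} $E$ \emph{covers}
the \emph{column} $x$ if $W(E,x)=1$. A row is \emph{dominant} if it covers every column
that is covered by any row.

\begin{lemma}\label{lem:cover}
Given $W$, a polynomial-time algorithm with oracle $\Gap$ outputs $n+1$ rows such that,
if $E^*$ is a dominant row, they together cover every column that $E^*$ covers.
\end{lemma}

\begin{proof}
By adding ignored inputs, assume that $s\ge\max(n+1,15)$. Put $d=s^2$, $m=s+d(n+1)$
and $t=m+3$. Then $4t+1\le4s^3+4s+13\le2^s$.

\emph{Estimates.} For a nonempty $X\subseteq\bit^m$ given by a circuit, let $k\ge1$ be
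least such that the oracle rejects $(X,k)$; it must reject $(X,m+1)$. Put $e(X)=2^k$.
The pair $(X,k)$ is not a yes-instance, and either $k=1$ or $(X,k-1)$ is not a
no-instance. Therefore
\begin{equation}\label{eq:est}
|X|/t\ \le\ e(X)\ <\ 4|X|.
\end{equation}

\emph{Choosing the next row.} Call a column \emph{open} if no row chosen so far covers
it, and let $c(E)$ be the number of open columns that $E$ covers. For a string $p$ of
length at most $s$, let $X_p$ consist of the tuples $(E,x_1,\dots,x_d)$ in which $E$
extends $p$, and each $x_i$ is a blank symbol or an open column covered by $E$. Writing
each $x_i$ with $n+1$ bits makes $X_p$ a subset of $\bit^m$ with a polynomial-size
circuit, and
\[
|X_p|=\sum_{E\text{ extends }p}(c(E)+1)^d>0.
\]
Start with $p=\eps$, and $s$ times append a bit $b$ that maximizes $e(X_{pb})$.
By~\eqref{eq:est}, the discarded part of $X_p$ has fewer than $4t|X_{pb}|$ elements, so
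$|X_{pb}|>2^{-s}|X_p|$. The resulting row $E$ thus satisfies
\[
(c(E)+1)^d=|X_E|>2^{-s^2}|X_\eps|\ge2^{-d}(c(E^*)+1)^d.
\]
Hence $2c(E)+2>c(E^*)+1$, that is, $c(E)\ge c(E^*)/2$.

Since $E^*$ is dominant, it covers every column that $E$ covers. So choosing $E$ at
least halves $c(E^*)$. Initially $c(E^*)\le2^n$, and after $n+1$ rows it is zero.
\end{proof}

\subsection{Advice for the polynomial hierarchy}

\begin{theorem}\label{thm:ph}
If $\NP\subseteq\Ppoly$, then $\PH\subseteq\OGTD[\Gap]$.
\end{theorem}

\begin{proof}
First let $L\in\NP$, with verifier $R$. Apply Lemma~\ref{lem:cover} to
$W(E,x)=R(x,E(x))$, where $x\in\bit^n$ and $E$ describes a circuit of the size given by
(F). No row covers a column outside $L$, and $S_n$ covers all columns in $L$, so $S_n$
is dominant. The advice is the list of $n+1$ rows, and the decoder accepts $x$ if one
of them covers it. Thus $\NP\subseteq\OGTD[\Gap]$.

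The class $\OGTD[\Gap]$ is closed under complement, so it remains to show that it is
closed under existential quantification. Let $L=\{x:\exists y\ (x,y)\in L'\}$, where
$L'\in\OGTD[\Gap]$ has decoder $D'$. The language
\[
L''=\{(x,a):\exists y\ \ D'((x,y),a)=1\}
\]
is in $\NP$, hence in $\OGTD[\Gap]$, say with decoder $D''$. On $1^n$, generate advice
$a'$ for $L'$ at the length of $(x,y)$, and advice $a''$ for $L''$ at the length of
$(x,a')$, where $|x|=n$. Then $L(x)=L''(x,a')=D''((x,a'),a'')$ for all $x\in\bit^n$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:cover} is unconditional, and it also yields
$\P^{\class{prS_2^P}}\subseteq\P^{\class{prSBP}}$~\cite[Theorem~3]{HV26b}. A
$\class{prSBP}$ oracle distinguishes $|X|\ge M$ from $|X|\le M/2$, so it answers $\Gap$
queries (take $M=2^k$) and tests emptiness (take $M=1$). A $\class{prS_2^P}$ query is a
matrix in which either some row covers all columns, or some column is covered by no
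row. To tell which, run the algorithm and ask whether an open column remains.
\end{remark}

\section{The ultimate collapse}\label{sec:ultimate}

\subsection{The three containments}

\begin{theorem}[part (1) of Theorem~\ref{thm:main}]\label{thm:three}
$\OUM\subseteq\OM\subseteq\OMIN\cap\P^{\sOprMA}\cap\ZPP^{\ONP}$.
\end{theorem}

\begin{proof}
The first inclusion holds by definition. Let $L\in\OM$, with oracle $\Pi\in\sOprMA$,
tester $T$ and decoder $D$. Then $L\in\OGTD[\Pi]$, so $L\in\P^{\sOprMA}$, and
$L\in\OMIN$ by Theorem~\ref{thm:omin}.

Let $V$ be the verifier of $\Pi$, and let $K=\{(q,r):\exists y\ V(q,y,r)=1\}$.
By~\eqref{eq:dom}, $(q,r)\in K$ if and only if $V(q,y_{|q|},r)=1$. Hence $K\in\ONP$.
Moreover, $(q,r)\in K$ holds for every $r$ if $q\in\Pi_\YES$, and for less than a
quarter of the strings $r$ if $q\in\Pi_\NO$.

On input $x\in\bit^n$, run the generator on $1^n$, and let $Q\ge1$ bound the number of
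its queries. Answer a query $q$ positively if $(q,r)\in K$ for each of $Q$ fresh random
strings $r$. With probability at least $1-Q4^{-Q}\ge3/4$, all queries inside the
promise are answered correctly, and then the output $a$ is legal. Output $D(x,a)$ if
$(1^n,a)\in T$, and ``?'' otherwise. The tester accepts only good strings, so this
algorithm never errs. It accepts all legal strings, so ``?'' has probability at most
$1/4$. The oracles $K$ and $\overline T$ are in $\ONP$, and thus $L\in\ZPP^{\ONP}$.
\end{proof}

\subsection{The collapse}

\begin{theorem}[part (2) of Theorem~\ref{thm:main}]\label{thm:collapse}
If $\NP\subseteq\Ppoly$, then $\PH=\OM=\OUM$.
\end{theorem}

\begin{proof}
For orders $<_n$ as in the definition of $\OMIN$, the language
\[
M=\{(1^n,1^i):\text{bit $i$ of $\mu_n$ is }1\}
\]
is in $\class{\Sigma_2^P}$: guess the minimum and check that no string precedes it.
Hence $\OUM\subseteq\OM\subseteq\OMIN\subseteq\PH$.

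Now assume $\NP\subseteq\Ppoly$, so that $\Gap\in\sOprMA$ by Lemma~\ref{lem:gap}. Let
$L\in\PH$. Theorems~\ref{thm:ph} and~\ref{thm:omin} put $L$ in $\OMIN$, say with orders
$<_n$ on $\bit^{p(n)}$ and decoder $D$. We use $\mu_n$ as the advice and keep $D$.
\begin{itemize}
\item \emph{Generator.} The language $M$ for these orders is in
$\PH\subseteq\OGTD[\Gap]\subseteq\P^{\Gap}$. So a generator with oracle $\Gap$ computes
all bits of $\mu_n$, and this is its only legal output.
\item \emph{Tester.} Let $T=\{(1^n,\mu_n):n\ge0\}$. A verifier for $\overline T$
accepts every input that is not of the form $(1^n,a)$ with $|a|=p(n)$, and it accepts
an input of this form with witness $u$ if $u<_na$. The string $\mu_n$ is an oblivious
witness, so $T\in\class{co}\text{-}\ONP$.
\end{itemize}
The tester accepts exactly one string for each $n$, and this string is good. Hence
$L\in\OUM$.
\end{proof}

\section{Open problems}

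\begin{enumerate}
\item \emph{Lower bounds.} Our proof does not settle the question of~\cite{HV26b}
whether $\OM$ has fixed-polynomial circuit lower bounds.
\item \emph{Larger stretch.} The circuit in Lemma~\ref{lem:ma} hides one bit per random
string. Is there an equally direct circuit that doubles its input length? The first
step of Lemma~\ref{lem:avoid} could then be dropped.
\end{enumerate}

\begin{thebibliography}{BCG+96}
\small
\bibitem[AKSS95]{AKSS95} V.~Arvind, J.~K\"obler, U.~Sch\"oning, and R.~Schuler. If NP
has polynomial-size circuits, then MA${}={}$AM. \emph{Theoret. Comput. Sci.} 137(2), 1995.
\bibitem[BCG+96]{BCG96} N.~Bshouty, R.~Cleve, R.~Gavald\`a, S.~Kannan, and C.~Tamon.
Oracles and queries that are sufficient for exact learning. \emph{J. Comput. Syst.
Sci.} 52(3), 1996.
\bibitem[BGM06]{BGM06} E.~B\"ohler, C.~Gla{\ss}er, and D.~Meister. Error-bounded
probabilistic computations between MA and AM. \emph{J. Comput. Syst. Sci.} 72(6), 2006.
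\bibitem[Cai07]{Cai07} J.-Y. Cai. $\mathrm{S_2^p}\subseteq\mathrm{ZPP^{NP}}$.
\emph{J. Comput. Syst. Sci.} 73(1), 2007.
\bibitem[CHR24]{CHR24} L.~Chen, S.~Hirahara, and H.~Ren. Symmetric exponential time
requires near-maximum circuit size. \emph{STOC} 2024.
\bibitem[CR06]{CR06} V.~T. Chakaravarthy and S.~Roy. Oblivious symmetric alternation.
\emph{STACS} 2006.
\bibitem[CR11]{CR11} V.~T. Chakaravarthy and S.~Roy. Arthur and Merlin as oracles.
\emph{Comput. Complexity} 20(3), 2011.
\bibitem[FSW09]{FSW09} L.~Fortnow, R.~Santhanam, and R.~Williams. Fixed-polynomial size
circuit bounds. \emph{CCC} 2009.
\bibitem[GGM86]{GGM86} O.~Goldreich, S.~Goldwasser, and S.~Micali. How to construct
random functions. \emph{J. ACM} 33(4), 1986.
\bibitem[Hir26]{Hir26} E.~A. Hirsch. A note on input-oblivious unambiguous hierarchies.
arXiv:2611.33126, 2026.
\bibitem[HV26a]{HV26a} E.~A. Hirsch and I.~Volkovich. Upper and lower bounds for the
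linear ordering principle. \emph{STACS} 2026. arXiv:2503.19188.
\bibitem[HV26b]{HV26b} E.~A. Hirsch and I.~Volkovich. The ultimate Karp--Lipton
collapse. arXiv:2611.16096, 2026.
\bibitem[HVW26]{HVW26} E.~A. Hirsch, I.~Volkovich, and R.~Williams, 2026. The paper
introducing $\OMIN$, cited here as described in~\cite{HV26b}.
\bibitem[Je\v r04]{Jer04} E.~Je\v r\'abek. Dual weak pigeonhole principle, Boolean
complexity, and derandomization. \emph{Ann. Pure Appl. Logic} 129, 2004.
\bibitem[KL80]{KL80} R.~M. Karp and R.~J. Lipton. Some connections between nonuniform
and uniform complexity classes. \emph{STOC} 1980.
\bibitem[Kor21]{Kor21} O.~Korten. The hardest explicit construction. \emph{FOCS} 2021.
arXiv:2106.00875.
\bibitem[KP24]{KP24} O.~Korten and T.~Pitassi. Strong vs.\ weak range avoidance and the
linear ordering principle. \emph{FOCS} 2024. ECCC TR24-076.
\bibitem[KW98]{KW98} J.~K\"obler and O.~Watanabe. New collapse consequences of NP
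having small circuits. \emph{SIAM J. Comput.} 28(1), 1998.
\bibitem[Lau83]{Lau83} C.~Lautemann. BPP and the polynomial hierarchy. \emph{Inform.
Process. Lett.} 17(4), 1983.
\bibitem[Li24]{Li24} Z.~Li. Symmetric exponential time requires near-maximum circuit
size: simplified, truly uniform. \emph{STOC} 2024.
\bibitem[PPZ99]{PPZ99} R.~Paturi, P.~Pudl\'ak, and F.~Zane. Satisfiability coding
lemma. \emph{Chicago J. Theoret. Comput. Sci.}, 1999.
\bibitem[PWW88]{PWW88} J.~Paris, A.~Wilkie, and A.~Woods. Provability of the pigeonhole
principle and the existence of infinitely many primes. \emph{J. Symbolic Logic} 53(4), 1988.
\bibitem[Sip83]{Sip83} M.~Sipser. A complexity theoretic approach to randomness.
\emph{STOC} 1983.
\end{thebibliography}

\end{document}
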